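\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\data}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bmid}{\mathbf m}
\newcommand{\bo}{\mathbf o}
\newcommand{\p}{\mathbf p}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
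\newtheorem{remark}[theorem]{Remark}

\title{\textsc{Universality of Classification Fans}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textsc{MSC Classes:} 14T90, 52C45, 68T07 (Primary); 55P15, 05E45 (Secondary)}
\footnotetext{\textsc{Keywords:} tropical rational function, loss landscape, universality theorem}}

\begin{abstract}
We study the $0/1$-loss of classifiers given by tropical rational functions with $n$ terms in the numerator and $m$ terms in the denominator. Brandenburg, Loho and Mont\'ufar showed by example that its sublevel sets can be disconnected. We prove that they are universal. For every chain $K_0\subseteq\dots\subseteq K_r$ of finite simplicial complexes there is a data set in general position whose $k^{\text{th}}$ sublevel set is homotopy equivalent to $n!\,m!$ copies of $K_k$, for all $k\le r$ and compatibly with the inclusions. This holds for every fixed $(n,m)\neq(1,1)$ with data in dimension $2\dim K_r+4$, and it holds with data in the plane when $n=m$ may depend on the chain. The statement fails for $(n,m)=(1,1)$ and for data on a line. For $(n,m)=(2,1)$ the dimension is optimal up to an additive constant of $3$.
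\end{abstract}

\section{Introduction}

Fix finitely many labeled points in $\R^d$ and classify them by the sign of a \emph{tropical rational function} $g-h$, where $g$ and $h$ are maxima of $n$ and $m$ affine functions. The parameters which make at most $k$ mistakes form the $k^{\text{th}}$ \emph{sublevel set} of the $0/1$-loss. This article asks which shapes these sets can have, and how they can lie inside one another as $k$ grows.

Tropical rational functions are the functions computed by ReLU networks \cite{ABMM18,ZNL18}. Brandenburg, Loho and Mont\'ufar \cite{BLM24} subdivided their parameter space into the cones of the \emph{classification fan} and studied the sublevel sets as subfans. For linear classifiers and separable data, these subfans are connected through walls. Theorems 6.11 and 6.17 of \cite{BLM24} show that this fails for piecewise linear classifiers. The proofs are two examples with $d=n=m=2$, on four and on nine points. The second was analyzed by computer and has a local minimum of loss $1$ which is not global.

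Two later works describe situations in which the landscape is tame. Brandenburg and Jochemko \cite{BJ25} avoid disconnectedness by restricting to starshaped classifiers on a fixed fan. Xu and Cao \cite{XC26} treat data on a line for all $n$ and $m$. They determine the components of the set of perfect classifiers, and show in particular that it is connected up to relabeling the terms. We are not aware of a result in higher dimensions which goes beyond the examples of \cite{BLM24}.

For realization spaces of oriented matroids and polytopes, disconnectedness is a special case of \emph{universality} \cite{Mne88,RZ95}. Universality theorems are also known for nested polytopes \cite{DHM19}, box complexes of graphs \cite{Cso07}, art galleries \cite{BEMSW22} and Boolean satisfiability \cite{SW23}. For neural networks, exact fitting is $\exists\R$-complete and can require weights of arbitrarily high algebraic degree \cite{AKM21,BHJMW23}. Those results rest on polynomial equations between the weights. Our sublevel sets are finite unions of open polyhedral cones, so a different mechanism is needed.

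\bigskip

\textbf{Contributions.}
Let $K_0\subseteq\dots\subseteq K_r$ be any finite simplicial complexes. We construct data in general position whose $k^{\text{th}}$ sublevel set splits into $n!\,m!$ open pieces, permuted by the relabelings of the terms, each of which is homotopy equivalent to $K_k$. A single map gives these equivalences for all $k\le r$. Theorem~\ref{th:main} achieves this in two regimes: i) for every $(n,m)\ne(1,1)$ and every $d\ge 2\dim K_r+4$, and ii) for every $d\ge2$, with $n=m$ depending on the chain. Thus the number of components, the heights of the barriers between them, the fundamental groups and the homology can all be prescribed. Both regimes begin exactly where the known tame cases end. For $(n,m)=(2,1)$ we also show that some complexes need $d\ge2\dim K_r+1$.

We borrow three devices. Forbidding a set of points by placing an oppositely labeled point in its convex hull is familiar from hardness proofs for polyhedral separation \cite{Meg88,BR92}. The poset in Section~\ref{sec:encoding} is a variant of a box complex, see \cite{Cso07}. Exponential coordinates, which turn order relations into convexity relations in Section~\ref{sec:fixed}, are used in the same way for Scarf complexes \cite{BPS98}.

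\bigskip

\textbf{Overview.}
Section~\ref{sec:sublevel} introduces the sublevel sets and collects the obstructions to universality. In Section~\ref{sec:frames} we define frames, which are point configurations that assign a task to every term, and reduce the theorem to their existence. We construct frames with a fixed number of terms in Section~\ref{sec:fixed} and frames in the plane in Section~\ref{sec:plane}. Section~\ref{sec:main} contains the universality theorem and its consequences.

\section{Sublevel Sets and Their Topology}\label{sec:sublevel}

We begin by describing the sublevel sets as open subsets of the parameter space, and relate this description to the classification fan. We then determine what a universality theorem can and cannot assert.

\subsection{Winning Regions}

Let $T=T_+\sqcup T_-$ be a set of $n\ge1$ \emph{positive} and $m\ge1$ \emph{negative terms}, and let $N=n+m$. A parameter $\theta\in\Theta(d,n,m)\cong\R^{N(d+1)}$ is a family $(w_t)_{t\in T}$ of affine functions on $\R^d$. It defines $f_\theta=\max_{t\in T_+}w_t-\max_{t\in T_-}w_t$. The group $\Gamma=\mathfrak S_n\times\mathfrak S_m$ acts by relabeling terms and preserves $f_\theta$.

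\begin{definition}[Winning Region]
The \emph{winning region} of a term $t$ is
\[
W_t(\theta)=\{\x\in\R^d\mid w_t(\x)>w_s(\x)\text{ for all terms $s$ of the opposite sign}\}.
\]
\end{definition}

The condition $\x\in W_t(\theta)$ is open and convex in $\x$, and also in $\theta$. The positive winning regions have union $\{f_\theta>0\}$, and the negative ones have union $\{f_\theta<0\}$. Regions of the same sign may overlap.

A \emph{data set} is a finite set $\data=\data_+\sqcup\data_-\subset\R^d$ of positive and negative points. It is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. A point $\p\in\data_\pm$ is \emph{correct} if $\pm f_\theta(\p)>0$, and a \emph{mistake} otherwise.

\begin{definition}[Sublevel Set]
The \emph{$k^{\text{th}}$ sublevel set} $X^{\le k}\subseteq\Theta(d,n,m)$ is the open set of parameters which make at most $k$ mistakes on $\data$.
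\end{definition}

The set $X^{\le0}$ of \emph{perfect classifiers} is the space of solutions of \cite[Section 6.2]{BLM24}. The maximal cones of the classification fan are the closures of the sets on which every data point has a prescribed unique maximal term. Consider the graph on the maximal cones whose interiors make at most $k$ mistakes, where two cones are adjacent if they share a wall, i.e.\ a face of codimension $1$. Its components are the \emph{strongly connected components} studied in \cite{BLM24}. The following lemma shows that $X^{\le k}$ records them. For $k=0$ see also \cite[Section 6.3]{BLM24} and \cite[Lemma 3.7]{XC26}.

\begin{lemma}\label{lem:walls}
The connected components of $X^{\le k}$ are in bijection with the components of this graph.
\end{lemma}

\begin{proof}
The hyperplanes $\{\theta\mid w_s(\p)=w_t(\p)\}$, for $\p\in\data$ and unordered pairs of distinct terms, are pairwise distinct. Deleting their pairwise intersections, which have codimension $2$, does not change the components of an open set. A remaining parameter is either interior to a maximal cone, or exactly one data point $\p$ has two maximal terms. In the second case it lies on the wall between the two cones obtained by breaking the tie, and $\p$ is correct if and only if both terms have its sign. So the parameter lies in $X^{\le k}$ if and only if the interiors of both cones do. Every wall contains such parameters and the cones are convex, which proves the claim.
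\end{proof}

\subsection{Obstructions}

Throughout, a \emph{chain} is a sequence $K_0\subseteq\dots\subseteq K_r$ of finite simplicial complexes with $|K_r|\neq\emptyset$.

\begin{definition}[Realization]
A data set \emph{realizes} a chain in $\Theta(d,n,m)$ if there is a $\Gamma$-equivariant continuous map $X^{\le r}\to\Gamma\times|K_r|$ which restricts to a homotopy equivalence $X^{\le k}\to\Gamma\times|K_k|$ for every $0\le k\le r$. Here $\Gamma$ acts on the first factor.
\end{definition}

\begin{prop}\label{prop:tame}
If a chain is realized with $(n,m)=(1,1)$ or with $d=1$, then $|K_0|$ is empty or contractible.
\end{prop}

\begin{proof}
For $(n,m)=(1,1)$ the set $X^{\le0}$ is convex. Now let $d=1$, $\Gamma\ne1$ and $X^{\le0}\neq\emptyset$. The group $\Gamma$ acts freely on $X^{\le0}$, so no perfect classifier has two equal terms of the same sign. In particular both labels occur. Let $\rho_\pm$ count the maximal runs of consecutive points with label $\pm$. By \cite[Theorem 3.2]{XC26}, a perfect classifier exists if and only if $n\ge\rho_+$ and $m\ge\rho_-$. Both are equalities, since otherwise we could repeat a term. In this case the components of $X^{\le0}$ are convex and $X^{\le 0}/\Gamma$ is connected \cite[Theorem 3.8]{XC26}.
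\end{proof}

\begin{prop}\label{prop:lower}
Let $K_0$ triangulate the product of $e\ge1$ figure-eight graphs, so that $\dim K_0=e$. If $K_0$ is realized in $\Theta(d,2,1)$, then $d\ge2e+1$.
\end{prop}

\begin{proof}
If a linear surjection has convex fibers on an open set $Y$, then $Y$ is homotopy equivalent to its image. Indeed, a partition of unity glues local sections to a global one, and $Y$ retracts onto this section along straight lines.

Let $1,2$ be the positive terms and $0$ the negative term. The map $\theta\mapsto u=w_1-w_0$ has convex fibers on $X^{\le0}$. Its image is the open set of those $u$ for which $u<0$ on $\data_-$ and $\{\p\in\data_+\mid u(\p)\le0\}$ is strictly linearly separable from $\data_-$. The first condition survives lowering the constant coefficient of $u$, and the second survives raising it. Hence $u\mapsto\nabla u$ also has convex fibers. So $X^{\le0}$ is homotopy equivalent to an open subset of $\R^d$ which is invariant under positive scaling. This subset is not $\R^d$, so it retracts onto an open subset of the sphere $S^{d-1}$.

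Thus $|K_0|$ is homotopy equivalent to a $(d-1)$-manifold. The universal cover of this manifold is contractible, and the product of $e$ free groups of rank $2$ acts on it properly discontinuously. By \cite[Theorem 1]{BKK02}, this group has no such action on a contractible manifold of dimension less than $2e$.
\end{proof}

\section{Frames}\label{sec:frames}

By Section~\ref{sec:sublevel}, prescribing a winning term for every data point is a convex condition on $\theta$. Topology can only come from points which have a choice. In this section we isolate configurations in which all choices are made at a few test points, each between two terms.

Let $Q$ be a nonempty finite set. Let $\Delta_1,\Delta_2$ be nonempty families of subsets of $Q$, called \emph{faces}, which are closed under taking subsets. The family $\Delta_c$ lists the sets of test points which may use their $c^{\text{th}}$ option simultaneously.

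\begin{definition}[Frame]
Suppose we are given, for every term $t$, a finite set $F_t\subset\R^d$, an open set $B_t\subseteq\R^d$ and an \emph{anchor} $\ba_t\in F_t\cap B_t$. For every $q\in Q$, suppose we are given a \emph{test point} $\x_q\in\R^d$ and distinct positive terms $t_1(q),t_2(q)$. Define the open convex cone
\[
U=\{\theta\mid F_t\subset W_t(\theta)\text{ for all }t\in T\}.
\]
The \emph{forbidden pairs} are the pairs $(t,\p)$ with $\p\in F_{t'}$ for a term $t'\ne t$ of the same sign as $t$, and the pairs $(t,\x_q)$ with $t\in T_+\setminus\{t_1(q),t_2(q)\}$. We call this a \emph{frame} for $(\Delta_1,\Delta_2)$ in $\Theta(d,n,m)$ if the following hold.
\begin{enumerate}[label=(F\arabic*),leftmargin=1.4cm]
\item\label{F1} (Stability) $B_t\subseteq W_t(\theta)$ for all $t\in T$ and $\theta\in U$.
\item\label{F2} (Blocking) For every forbidden pair $(t,\p)$, the segment $[\ba_t,\p]$ meets $B_s$ for some term $s$ of sign opposite to $t$.
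\item\label{F3} (Soundness) There is $\delta>0$ such that $\{q\mid\dist(\x_q,W_{t_c(q)}(\theta))<\delta\}\in\Delta_c$ for all $\theta\in U$ and $c=1,2$.
\item\label{F4} (Completeness) For all $A_1\in\Delta_1$ and $A_2\in\Delta_2$ there is a \emph{witness} $\theta\in U$ with $\x_q\in W_{t_c(q)}(\theta)$ for all $q\in A_c$ and $c=1,2$.
\end{enumerate}
Test points may coincide. We then distinguish them by their indices.
\end{definition}

\begin{lemma}\label{lem:lift}
If $(\Delta_1,\Delta_2)$ has a frame in $\Theta(d,n,m)$, then it has one in $\Theta(d+1,n,m)$.
\end{lemma}

\begin{proof}
Take the sets $F_t\times\{-1,0,1\}$ and $B_t\times(-1,1)$, the anchors $(\ba_t,0)$ and the test points $(\x_q,0)$. Let $U'$ be the new cone. By convexity, the restriction of $\theta\in U'$ to each slice $\R^d\times\{z\}$ with $|z|\le1$ lies in $U$. This gives \ref{F1}. An open set which meets a segment meets its relative interior, which gives \ref{F2}. If $(\x,z)\in W_t(\theta)$, then the segment from this point to $(\ba_t,-\sgn z)$ lies in $W_t(\theta)$ and meets the slice $\R^d\times\{0\}$ in $(\x+|z|\ba_t)/(1+|z|)$. This point tends to $\x_q$ as $(\x,z)\to(\x_q,0)$, so \ref{F3} holds with a smaller $\delta$. For \ref{F4}, extend the witnesses constantly in $z$.
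\end{proof}

\subsection{From Frames to Data}

A frame says nothing about parameters outside $U$, and it may be in very special position. We now replace it by generic data which force every good classifier into a relabeled copy of $U$.

\begin{prop}\label{prop:data}
Given a frame and $r\ge0$, there is a data set in general position
\[
\data=\{\x'_q\mid q\in Q\}\sqcup G\sqcup Z,\qquad G=\bigsqcup_{t\in T}G_t,
\]
such that $A_c(\theta)=\{q\mid\x_q'\in W_{t_c(q)}(\theta)\}$ and $H(\theta)=\bigcup_t\big(G_t\cap W_t(\theta)\big)$ satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The cones $\gamma U$, $\gamma\in\Gamma$, are pairwise disjoint and cover $X^{\le r}$.
\item For $\theta\in U$ we have $A_c(\theta)\in\Delta_c$, and the number of mistakes of $\theta$ is
\[
|Q\setminus(A_1(\theta)\cup A_2(\theta))|+|G\setminus H(\theta)|.
\]
\item For all $A_1\in\Delta_1$ and $A_2\in\Delta_2$, some $\theta\in U$ has $A_1(\theta)\supseteq A_1$, $A_2(\theta)\supseteq A_2$ and $H(\theta)=G$.
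\end{enumerate}
\end{prop}

\begin{proof}
Fix one witness for each pair of faces. Write $\beta(\p)$ for the open ball of radius $\rho$ around $\p$, where $0<\rho<\delta$ is so small that:
\begin{itemize}
\item $\beta(\ba_t)\subseteq B_t$ for all $t$;
\item for every forbidden pair $(t,\p)$ there is a term $s(t,\p)$ of the opposite sign such that $B_{s(t,\p)}$ meets every segment from $\beta(\ba_t)$ to $\beta(\p)$;
\item whenever a winning region of a witness contains a test point or a point of $\bigcup_tF_t$, it contains the ball around that point.
\end{itemize}
For each $q$ choose a positive point $\x_q'\in\beta(\x_q)$, the \emph{satellite} of $\x_q$. For each $\p\in F_t$ choose $r+N$ full-dimensional simplices in $\beta(\p)$ with $\p$ in their interiors. Their vertices are the \emph{satellites} of $\p$. They receive the sign of $t$ and are put into $G_t$. These are open conditions, so we may take all satellites distinct and in general position.

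Let $(t,\p)$ be forbidden, let $\p'$ be a satellite of $\p$, and let $Y$ be a set of $d+1$ satellites of $\ba_t$. The polytope $\conv(Y\cup\{\p'\})$ is full-dimensional and meets the open set $B_{s(t,\p)}$, so its interior meets this set too. Place $r+1$ new points with the sign of $s(t,\p)$ in the intersection, keeping general position. Doing so for all choices defines $Z$. Convexity of the winning regions now gives:
\begin{enumerate}[label=$(*)$]
\item Suppose $\theta$ makes at most $r$ mistakes on $Z$, the terms $u$ and $t$ have the same sign, and $W_u(\theta)$ contains $d+1$ satellites of $\ba_t$. Then $W_u(\theta)$ contains no satellite of $\p$ for any forbidden pair $(t,\p)$.
\end{enumerate}

For (i), let $\theta\in X^{\le r}$. At least $(r+N)(d+1)-r>Nd$ satellites of $\ba_t$ are correct. So there is a term $u(t)$ of the sign of $t$ whose winning region contains $d+1$ of them. The pairs $(t,\ba_{t'})$ with $t'\ne t$ of equal sign are forbidden, so $t\mapsto u(t)$ is injective by $(*)$. After relabeling we may assume $u(t)=t$ for all $t$. Let $\p\in F_t$. One of the simplices around $\p$ has only correct vertices. By $(*)$, none of them lies in $W_{t'}(\theta)$ for another term $t'$ of the same sign. So they all lie in $W_t(\theta)$, and hence so does $\p$. This shows $\theta\in U$. Moreover, for $\theta\in U$, conditions \ref{F1} and \ref{F2} show that $W_t(\theta)$ is the only winning region containing $\ba_t$. Hence the cones $\gamma U$ are disjoint.

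For (ii), let $\theta\in U$. By \ref{F1}, all of $Z$ is correct and all satellites of $\ba_t$ lie in $W_t(\theta)$. By $(*)$, a point of $G_t$ is correct if and only if it lies in $W_t(\theta)$, and $\x_q'$ is correct if and only if $q\in A_1(\theta)\cup A_2(\theta)$. Since $\rho<\delta$, condition \ref{F3} gives $A_c(\theta)\in\Delta_c$. Finally, (iii) is satisfied by the witnesses.
\end{proof}

\subsection{Encoding a Chain of Complexes}\label{sec:encoding}

Proposition~\ref{prop:data} turns classification into the problem of covering $Q$ by a face of $\Delta_1$ and a face of $\Delta_2$. We now show that this problem can express any chain.

\begin{example}[A Circle of Coverings]
Let $|Q|=3$ and let $\Delta_1=\Delta_2$ consist of the proper subsets of $Q$. There are six coverings by two disjoint faces and six by two overlapping faces. Ordered by inclusion, they form the vertices and edges of a hexagon.
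\end{example}

Let $K_0\subseteq\dots\subseteq K_r$ be a chain and $e=\dim K_r$. After barycentric subdivision, the vertex set $V$ of $K_r$ has a coloring with $e+1$ colors in which the vertices of each face have distinct colors. Order $V$ linearly and put
\[
E=V\times\{+,-\}\times\{0,\dots,r\},\qquad L=\{1,\dots,r\},\qquad Q=E\sqcup L.
\]
For $v\in V$, let $E_v$ consist of all $(u,+,i)$ with $u\le v$ and all $(u,-,i)$ with $u\ge v$, where $u$ has the color of $v$. For a nonempty face $\sigma$ of $K_r$, let $E_\sigma=\bigcup_{v\in\sigma}E_v$ and $L_\sigma=\{l\in L\mid\sigma\in K_{l-1}\}$. Then
\begin{equation}\label{eq:code}
|L\setminus L_\sigma|=\min\{k\mid\sigma\in K_k\},\qquad\text{and}\qquad |E_v\setminus E_\sigma|>r\ \text{ if }v\notin\sigma.
\end{equation}
The second statement holds because $\sigma$ has at most one vertex of the color of $v$, so $E_\sigma$ misses all $(v,+,i)$ or all $(v,-,i)$.

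\begin{definition}[Code of a Chain]
The \emph{code} of the chain is the pair $(\Delta_1,\Delta_2)$, where $\Delta_1$ is generated by the sets $E_\sigma\cup L_\sigma$ for $\emptyset\neq\sigma\in K_r$, and $\Delta_2$ is generated by the sets $E\setminus E_v$ for $v\in V$.
\end{definition}

We use three standard facts.
\begin{enumerate}[label=(T\arabic*),leftmargin=1.4cm]
\item\label{T1} Let $Y$ be open in a Euclidean space, and let $\Phi$ map $Y$ to a finite poset $\Lambda$. If $\{y\mid\Phi(y)\ge\lambda\}$ is open and contractible for every $\lambda\in\Lambda$, then $Y$ is homotopy equivalent to the order complex of $\Lambda$ \cite[Theorems 2 and 6]{McC66}.
\item\label{T2} Pointwise comparable order-preserving maps induce homotopic maps of order complexes \cite[Section 10]{Bjo95}.
\item\label{T3} If all nonempty intersections of a finite open cover of a paracompact space are contractible, then the map to the nerve defined by any subordinate partition of unity is a homotopy equivalence \cite[Section 4.G]{Hat02}.
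\end{enumerate}

\begin{theorem}\label{th:code}
If the code of a chain has a frame in $\Theta(d,n,m)$, then the data set of Proposition~\ref{prop:data} realizes the chain.
\end{theorem}

\begin{proof}
Let $Y_k=U\cap X^{\le k}$ for $k\le r$. By Proposition~\ref{prop:data}(i), $X^{\le k}$ is the disjoint union of the open sets $\gamma Y_k$. It therefore suffices to find a map $Y_r\to|K_r|$ which restricts to homotopy equivalences $Y_k\to|K_k|$.

Let $\Lambda_k$ be the set of triples $(A_1,A_2,H)\in\Delta_1\times\Delta_2\times2^G$ with
\[
|Q\setminus(A_1\cup A_2)|+|G\setminus H|\le k,
\]
ordered by componentwise inclusion. Put $\Phi(\theta)=(A_1(\theta),A_2(\theta),H(\theta))$. By Proposition~\ref{prop:data}(ii) and (iii), $\Phi$ maps $Y_k$ to $\Lambda_k$, and for $\lambda\in\Lambda_k$ the open convex set $\{\theta\in U\mid\Phi(\theta)\ge\lambda\}$ is nonempty and contained in $Y_k$.

Define $\supp A_1=\{v\in V\mid|E_v\setminus A_1|\le r\}$. Given $(A_1,A_2,H)\in\Lambda_k$, choose $\tau$ and $v$ with $A_1\subseteq E_\tau\cup L_\tau$ and $A_2\subseteq E\setminus E_v$. The sets $L\setminus L_\tau$ and $E_v\setminus A_1$ are disjoint from $A_1\cup A_2$, so each has at most $k$ elements. With \eqref{eq:code} we obtain
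\begin{equation}\label{eq:supp}
v\in\supp A_1\subseteq\tau\in K_k.
\end{equation}
Hence the open sets $O_v=\{\theta\in Y_r\mid v\in\supp A_1(\theta)\}$ cover $Y_r$, and $Y_k\cap\bigcap_{v\in\sigma}O_v$ is empty unless $\sigma\in K_k$.

Let $\emptyset\ne\sigma\in K_k$. Then $Y_k\cap\bigcap_{v\in\sigma}O_v$ is the preimage of the upward closed subposet $\Lambda_k(\sigma)$ of triples with $\sigma\subseteq\supp A_1$. By \ref{T1} it is homotopy equivalent to the order complex of $\Lambda_k(\sigma)$. This poset contains $(E_\sigma\cup L_\sigma,E\setminus E_\sigma,G)$, and each of its elements satisfies
\begin{align*}
(A_1,A_2,H)&\le(E_\sigma\cup A_1,\ A_2,\ G)\ \ge\ (E_\sigma\cup A_1,\ A_2\setminus E_\sigma,\ G)\\
&\le(E_\sigma\cup A_1,\ E\setminus E_\sigma,\ G)\ \ge\ (E_\sigma\cup(A_1\cap L),\ E\setminus E_\sigma,\ G)\\
&\le(E_\sigma\cup L_\sigma,\ E\setminus E_\sigma,\ G).
\end{align*}
Indeed, with $\tau$ as in \eqref{eq:supp} we have $\sigma\subseteq\tau$, so $E_\sigma\cup A_1\subseteq E_\tau\cup L_\tau$ and $A_1\cap L\subseteq L_\tau\subseteq L_\sigma$. In each triple the first two entries are faces whose union contains $A_1\cup A_2$. Each expression is therefore an order-preserving self-map of $\Lambda_k(\sigma)$, and the last one is constant. By \ref{T2} the order complex is contractible.

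So the cover of $Y_k$ by the sets $O_v\cap Y_k$ has nerve $K_k$ and contractible nonempty intersections. A partition of unity on $Y_r$ subordinate to $(O_v)_{v\in V}$ restricts to one on each $Y_k$, and \ref{T3} gives the required map.
\end{proof}

\section{Classifiers with a Fixed Number of Terms}\label{sec:fixed}

After Section~\ref{sec:frames}, it remains to construct frames. When the number of terms is fixed, we store $\Delta_1$ and $\Delta_2$ in the slopes of two positive terms. The following notion controls how many coordinates this takes.

\begin{definition}[Nested Pair]
The pair $(\Delta_1,\Delta_2)$ is \emph{$\nu$-nested} if $Q$ has a partition into $\nu$ possibly empty blocks such that, for each $c$ and each block, the intersections of the block with the maximal faces of $\Delta_c$ are totally ordered by inclusion.
\end{definition}

\begin{lemma}\label{lem:nested}
The code of a chain with $\dim K_r=e$ is $(2e+3)$-nested.
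\end{lemma}

\begin{proof}
Take the block $L$, and split $E$ into $2(e+1)$ blocks by color and sign. Fix $c$ and a block. In the order coming from $V$ or $L$, the generators of $\Delta_c$ either all meet the block in initial segments or all meet it in final segments.
\end{proof}

\begin{theorem}\label{th:fixed}
Let $n\ge2$, $m\ge1$ and $\nu\ge2$. Every $\nu$-nested pair has a frame in $\Theta(\nu+1,n,m)$.
\end{theorem}

\begin{proof}
Write $\R^{\nu+1}=\R^2\times\R^{\nu-1}$, and regard functions on either factor as functions on the product. Choose affinely independent points $\z_1,\dots,\z_\nu$ in an open ball $\mathbb B\subset\R^{\nu-1}$. Let $j(q)$ be the index of the block containing $q$.

\emph{Thresholds.} For each $c$ and $j$, list the intersections of block $j$ with the maximal faces of $\Delta_c$ as $C_1\supsetneq C_2\supsetneq\cdots$. Let $M=2|Q|+2$. For $q$ in the block, put $\alpha_c(q)=M^h$, where $h$ is the largest index with $q\in C_h$, or $0$ if there is none. For a maximal face $A$ of $\Delta_c$, let $\xi_{c,A}$ be the affine function on $\R^{\nu-1}$ with $\xi_{c,A}(\z_j)=\frac12M^h$ when $A$ meets block $j$ in $C_h$. Then
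\begin{equation}\label{eq:threshold}
1-\frac{\xi_{c,A}(\z_{j(q)})}{\alpha_c(q)}\quad\text{lies in }[\tfrac12,1)\text{ if }q\in A,\text{ and is at most }-|Q|\text{ if }q\notin A.
\end{equation}

\emph{A base parameter.} Call the positive terms $1,\dots,n$, and call one negative term $0$. For each $t\ne0$ choose an affine function $\ell_t$ on $\R^2$ whose zero line cuts the closed unit disc $\mathbb D$ in a chord. The \emph{cap} of $t$ is $\mathbb D\cap\{\ell_t\ge0\}$. We take the caps of the positive terms pairwise disjoint, except that caps $1$ and $2$ share a single point $\bo$, a common endpoint of their chords. We take the caps of the negative terms pairwise disjoint and contained in $\{\ell_1>0\}$. Define $\theta^0$ by
\[
w_0=0,\qquad w_i=\ell_i\quad(i\in T_+),\qquad w_s=\ell_1+\ell_s\quad(s\in T_-\setminus\{0\}).
\]
The chords cut the open disc into $N$ open pieces. Their products with $\mathbb B$ are the sets $\Pi_t=W_t(\theta^0)\cap(\interior\mathbb D\times\mathbb B)$. The piece of $0$ is the complement of the positive caps, the piece of $1$ is the interior of its cap minus the negative caps, and every other piece is the interior of its cap. Choose anchors $\ba_t\in\Pi_t$. We note two facts.
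\begin{enumerate}[label=(\alph*)]
\item If $t\ne t'$ are negative and $\p\in\overline{\Pi_{t'}}$, then $[\ba_t,\p]$ meets $\Pi_i$ for some positive $i$. Indeed, the closures of the negative $\Pi_s$ are disjoint, and they cover all of $\interior\mathbb D\times\mathbb B$ except the positive $\Pi_i$.
\item If $i$ is positive, $\p\in\mathbb D\times\mathbb B$ and $\ell_i(\p)<0$, then $[\ba_i,\p]$ meets $\Pi_0$, just after crossing the chord of $i$.
\end{enumerate}
We choose finite sets $F_t^0\subset\Pi_t$ and put $B_t=\interior\conv F_t^0$, always with $\ba_t\in F_t^0\cap B_t$. By compactness, we can first choose the positive ones so that every segment in (a) meets some $B_i$ with $i$ positive. For $c=1,2$, let $\bmid_c$ be the point whose components are the midpoint of chord $c$ and $\z_1$. By (b), we can then choose the negative ones so that $B_0$ meets the finitely many segments $[\ba_i,\p]$ with $i$ positive and
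\[
\p\in F^0_{i'}\ \ (i'\in T_+\setminus\{i\}),\qquad\p=\bmid_c\ \ (c\ne i),\qquad\text{or}\qquad\p=(\bo,\z_j)\ \ (i\ge3).
\]
All these intersections persist when $\p$ is moved slightly.

\emph{Test points.} Let $\eps>0$ and $t_c(q)=c$. Let $\x_q$ be the point with second component $\z_{j(q)}$ and $\ell_c(\x_q)=\eps\alpha_c(q)$ for $c=1,2$. For maximal faces $A_1,A_2$, define a witness by changing two terms of $\theta^0$ to
\[
w_c=\ell_c-\eps\,\xi_{c,A_c},\qquad c=1,2.
\]
Then $w_c(\x_q)/(\eps\alpha_c(q))$ is the number in \eqref{eq:threshold}. Fix $\kappa$ larger than all values $\xi_{c,A}(\z_1)$. Move $\bmid_c$ in the first factor, perpendicularly to its chord, to the point $\bb_c$ with $\ell_c(\bb_c)=\eps\kappa$. Every witness has $0<w_c(\bb_c)<\eps\kappa$.

For $S\subseteq Q$ with $S\notin\Delta_c$, let $\y_{c,S}$ be the convex combination of $\bb_c$ and the $\x_q$, $q\in S$, with weights proportional to $1/\kappa$ and $1/\alpha_c(q)$. Since $S\not\subseteq A_c$, the value $w_c(\y_{c,S})$ of any witness is a positive multiple of
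\[
\frac{w_c(\bb_c)}{\eps\kappa}+\sum_{q\in S}\frac{w_c(\x_q)}{\eps\alpha_c(q)}<1+(|S|-1)-|Q|\le0.
\]
As $\eps\to0$, the witnesses tend to $\theta^0$. The point $\x_q$ tends to $(\bo,\z_{j(q)})$, where all terms of $\theta^0$ other than $w_0,w_1,w_2$ are negative. The weights do not depend on $\eps$, so $\bb_c$ and $\y_{c,S}$ tend to points of $\overline{\Pi_0}$ over the relative interior of chord $c$, where all terms other than $w_0,w_c$ are negative. For small $\eps$, every witness therefore satisfies
\[
F_t^0\subset W_t,\qquad\bb_c\in W_c,\qquad\y_{c,S}\in W_0,\qquad\x_q\in W_c\ \text{ for }q\in A_c.
\]

\emph{The frame.} For $c=1,2$, let $F_c$ consist of $F_c^0$ and the vertices of a small simplex which has $\bb_c$ in its interior and lies in $W_c$ for all witnesses. Let $F_0$ consist of $F_0^0$ and all $\y_{c,S}$, and let $F_t=F_t^0$ otherwise. Then \ref{F4} holds, and \ref{F1} follows from convexity. Condition \ref{F2} holds once $\eps$ and the simplices are small, because the new points are then close to points treated above.

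For \ref{F3}, note that $\y_{c,S}$ is interior to $\conv(F_c\cup\{\x_q\mid q\in S\})$. So there is $\delta>0$ such that, for all $c$ and $S$, it stays in this hull when each $\x_q$ is moved by less than $\delta$. If $\theta\in U$ and $W_c(\theta)$ came within $\delta$ of every $\x_q$ with $q\in S$, then $\y_{c,S}$ would lie in $W_c(\theta)\cap W_0(\theta)=\emptyset$.
\end{proof}

\section{Classifiers in the Plane}\label{sec:plane}

In Section~\ref{sec:fixed}, two terms had enough coefficients to store $\Delta_1$ and $\Delta_2$. In the plane each term has only three. We replace each of the two terms by one half of a checkerboard. The columns of a half carry variables, and each row evaluates one linear form in them. The test points lie on the line where the halves meet.

\subsection{Half-Boards}

Let $J\ge2$ and $R\ge1$. For $0\le i\le J$ and $0\le j\le R$, the \emph{cell} $(i,j)$ is the axis-parallel square of side $2$ with center $(2i,2j)$. Fix numbers $\kappa_{i,j}\in(-1,1)$ for $i\ge1$. Define linear forms $\tau_{i,j}$ in $\omega\in\R^J$ by
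\begin{equation}\label{eq:recursion}
\tau_{0,j}=0,\qquad(1-\kappa_{i,j})\tau_{i,j}+(1+\kappa_{i,j})\tau_{i-1,j}=\kappa_{i,j}\,\omega_i,
\end{equation}
and attach to the cell $(i,j)$ the affine function
\[
u^\omega_{i,j}(x,y)=\sum_{l=i+1}^J\omega_l(2l-1-x)+\omega_1(2J+1-x+jy-j^2)+\tau_{i,j}(\omega)\,(x-2i).
\]
The differences between neighboring cells are
\begin{align}
u^\omega_{i,j}-u^\omega_{i-1,j}&=\omega_i(x-2i+1)+\tau_{i,j}\,(x-2i)-\tau_{i-1,j}\,(x-2i+2),\label{eq:horizontal}\\
u^\omega_{i,j}-u^\omega_{i,j-1}&=\omega_1(y-2j+1)+(\tau_{i,j}-\tau_{i,j-1})(x-2i).\label{eq:vertical}
\end{align}
We have $\tau_{1,j}=\mu_j\omega_1$ with $\mu_j=\kappa_{1,j}/(1-\kappa_{1,j})$. By \eqref{eq:recursion}--\eqref{eq:vertical}, the family $u=u^\omega$ satisfies the following conditions, which do not involve $\omega$.
\begin{enumerate}[label=(I\arabic*),leftmargin=1.4cm]
\item\label{I1} $u_{i,j}=u_{i-1,j}$ on the line $x=2i-1+\kappa_{i,j}$.
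\item\label{I2} $u_{0,j}=u_{0,j-1}$ on the line $y=2j-1$, and $u_{1,j}=u_{1,j-1}$ on the line $y=2j-1-(\mu_j-\mu_{j-1})(x-2)$.
\item\label{I3} $u_{i,j}=u_{i,j-1}$ at the point $(2i,2j-1)$, for $i\ge2$.
\end{enumerate}

\begin{lemma}\label{lem:half}
Let $\varphi_0,\dots,\varphi_R$ be linear forms on $\R^J$. Suppose that, of any two consecutive forms, one is zero and the other has a nonzero coefficient of $\omega_1$. For all small $\eps>0$ there are numbers $\kappa_{i,j}=O(\eps)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau_{J,j}=\eps\varphi_j$ for all $j$, and
\item every family of affine functions satisfying \ref{I1}--\ref{I3} has the form $(u^\omega_{i,j}+\ell)_{i,j}$ for some $\omega\in\R^J$ and one affine function $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:recursion}, the coefficient of $\omega_i$ in $\tau_{J,j}$ is
\[
\frac{\kappa_{i,j}}{1-\kappa_{i,j}}\prod_{l=i+1}^J\Big(-\frac{1+\kappa_{l,j}}{1-\kappa_{l,j}}\Big).
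\]
We achieve (i) by solving for $\kappa_{J,j},\dots,\kappa_{1,j}$ in this order. At each step the product is $\pm1+O(\eps)$, so $\kappa_{i,j}=O(\eps)$. Moreover, $\kappa_{i,j}=0$ if and only if $\omega_i$ does not occur in $\varphi_j$. Hence $\mu_j\ne\mu_{j-1}$ for all $j$, and in some row $j_0$ all $\kappa_{i,j_0}$ and $\tau_{i,j_0}$ vanish.

Let $u$ satisfy \ref{I1}--\ref{I3}. By \ref{I1}, there is $\omega$ with $u_{i,j_0}-u_{i-1,j_0}=\omega_i(x-2i+1)$ for all $i\ge1$. After subtracting $u^\omega+\ell$ for a suitable $\ell$, we may assume that row $j_0$ vanishes. It remains to show that a row $j$ next to a vanishing row vanishes. Let $y=y_0$ be the grid line between them. By \ref{I2},
\[
u_{0,j}=\eta\,(y-y_0),\qquad u_{1,j}=\eta'\big(y-y_0+\mu(x-2)\big)
\]
for some $\eta,\eta'\in\R$, where $\mu\ne0$. By \ref{I1} these functions agree on the line $x=1+\kappa_{1,j}$, where $x\ne2$. This forces $\eta=\eta'=0$. Now let $i\ge2$ and suppose $u_{i-1,j}=0$. Then $u_{i,j}$ vanishes on a line by \ref{I1}, and at a point off this line by \ref{I3}. So $u_{i,j}=0$.
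\end{proof}

\subsection{Gluing Two Halves}

Let $(\Delta_1,\Delta_2)$ be any pair, and identify $Q$ with $\{2,\dots,J\}$. The \emph{constraint forms} of $\Delta_c$ are
\[
\omega_q-\omega_1\ \text{ and }\ 3\omega_1-\omega_q\quad(q\in Q),\qquad\big(2|S|-\tfrac12\big)\omega_1-\sum_{q\in S}\omega_q\quad(S\subseteq Q,\ S\notin\Delta_c).
\]
Let $\Omega_c\subseteq[1,3]^J$ be the polytope on which $\omega_1=1$ and all these forms are nonnegative. Then
\begin{gather}
\{q\in Q\mid\omega_q\ge2\}\in\Delta_c\ \text{ for every }\omega\in\Omega_c,\label{eq:sound}\\
\text{for every }A\in\Delta_c\text{ some }\omega\in\Omega_c\text{ has }\omega_q>2\text{ for all }q\in A.\label{eq:complete}
\end{gather}
For \eqref{eq:complete}, take $\omega_q=2+1/(2|Q|)$ on $A$ and $\omega_q=1$ elsewhere.

For $R$ large enough we define two sequences of forms $\varphi^c_0,\dots,\varphi^c_R$. Put $\varphi^1_j=0$ for even $j$ and $\varphi^2_j=0$ for odd $j$, and
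\[
\varphi^1_1=\varphi^2_0=\omega_1,\qquad\varphi^1_{2q-1}=\varphi^2_{2q-2}=\omega_q-2\omega_1\quad(q\in Q).
\]
Fill the remaining places of the $c^{\text{th}}$ sequence, the \emph{constraint rows}, with the constraint forms of $\Delta_c$, using each at least once. Apply Lemma~\ref{lem:half} to both sequences with the same $\eps$, and reflect the second half-board in the line $x=2J+1$.

The result is a rectangular board with cells $(c,i,j)$. These cells are our terms. We give them checkerboard signs with $(1,J,1)$ positive, so $n=m=(J+1)(R+1)$. Two vectors $\omega^1,\omega^2\in\R^J$, one for each half, define a parameter $\theta(\omega^1,\omega^2)$ which depends linearly on them. Let
\[
\Omega=\{\theta(\omega^1,\omega^2)\mid\omega^1\in\Omega_1,\ \omega^2\in\Omega_2\}.
\]
With $\xi=x-2J-1$, the terms in the two middle columns are
\begin{equation}\label{eq:middle}
\begin{aligned}
w_{(1,J,j)}&=\omega^1_1(-\xi+jy-j^2)+\eps\varphi^1_j(\omega^1)(1+\xi),\\
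w_{(2,J,j)}&=\omega^2_1(\xi+jy-j^2)+\eps\varphi^2_j(\omega^2)(1-\xi).
\end{aligned}
\end{equation}
In addition to \ref{I1}--\ref{I3} on each half, we consider two more conditions.
\begin{enumerate}[label=(I\arabic*),leftmargin=1.4cm,start=4]
\item\label{I4} $w_{(1,J,0)}=w_{(2,J,0)}$ on the line $\xi=-\eps/(2-\eps)$, and $w_{(1,J,1)}=w_{(2,J,1)}$ on the line $\xi=\eps/(2-\eps)$.
\item\label{I5} For each constraint row $j$ of half $c$, we have $w_{(c,J,j)}\ge w_{(c,J,j-1)}$ at the point $(2J+\frac12,2j-1)$ if $c=1$, and at its mirror image if $c=2$.
\end{enumerate}

\begin{lemma}\label{lem:glue}
Up to adding one affine function to all terms, the parameters satisfying \ref{I1}--\ref{I5} are the nonnegative multiples of the elements of $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:middle}, $\theta(\omega^1,\omega^2)$ satisfies \ref{I4} whenever $\omega^1_1=\omega^2_1$. By \eqref{eq:vertical}, the difference in \ref{I5} equals $\frac\eps2\varphi_j^c(\omega^c)$. So the nonnegative multiples of elements of $\Omega$ satisfy all conditions.

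Conversely, let $\theta$ satisfy them. By Lemma~\ref{lem:half} we may assume that $\theta$ is $\theta(\omega^1,\omega^2)$ with an affine function $\ell$ added on the second half. By \ref{I4}, the $y$-slope $j(\omega_1^2-\omega_1^1)+\partial_y\ell$ of $w_{(2,J,j)}-w_{(1,J,j)}$ vanishes for $j=0,1$. So $\omega^1_1=\omega^2_1$. Now \ref{I4} says that $\ell$ vanishes on two distinct lines, so $\ell=0$. By \ref{I5} all constraint forms are nonnegative, and in particular $\omega^c_1\le\omega^c_q\le3\omega^c_1$. Hence either $\omega^1=\omega^2=0$, or $\omega_1^1>0$ and $\theta/\omega_1^1\in\Omega$.
\end{proof}

\begin{theorem}\label{th:plane}
Every pair $(\Delta_1,\Delta_2)$ has a frame in $\Theta(2,n,n)$ for some $n$.
\end{theorem}

\begin{proof}
Let $\x_q=(2J+1,4q-3)$. This point is a corner of four cells. The two positive ones are $t_1(q)=(1,J,2q-1)$ and $t_2(q)=(2,J,2q-2)$.

\emph{Anchors.} Let $\mathcal P$ be the set of endpoints, midpoints and quarter points of the edges of all cells. Choose a generic anchor $\ba_t$ in the interior of each cell $t$. Let $\p$ be an anchor or a point of $\mathcal P$ outside the closed cell $t$. By genericity, $[\ba_t,\p]$ contains no corner of cell $t$. It therefore leaves this cell through the relative interior of an edge and enters the interior of a cell of the opposite sign. Choose open squares $B_s\ni\ba_s$, with closure in the interior of cell $s$, so large that each of these finitely many segments $[\ba_t,\p]$ meets some $B_s$ with $s$ opposite to $t$. These choices do not depend on $\eps$, and the intersections persist when $\p$ is moved slightly.

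\emph{Marked points.} Each of the conditions \ref{I1}--\ref{I5} compares two cells which share an edge. Replace each equality along a line by equalities at two points of that line, within $O(\eps)$ of the two quarter points of the edge. Collect the points in sets $M_t$ as follows. For an equality $w_t(\p)=w_s(\p)$, put $\p$ into $M_t$ and $M_s$. For an inequality $w_t(\p)\ge w_s(\p)$, put $\p$ into $M_t$. Every point of $M_t$ is within $O(\eps)$ of the midpoint or a quarter point of an edge of cell $t$.

As $\eps\to0$, all $\tau_{i,j}$ tend to zero, uniformly on $\Omega_1$ and $\Omega_2$. The limiting terms are the linear pieces of the sum of a convex function of $x$ and a convex function of $y$, whose slopes increase by at least $1$ across each interior grid line. So, on the board, a limiting term is maximal exactly on its closed cell. By compactness we can fix $\eps$ so small that every $\theta\in\Omega$ has the following properties:
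\begin{itemize}
\item $\overline{B_t}\subset W_t(\theta)$ for all $t$;
\item at each marked point, the two terms of its edge exceed all others;
\item at each $\x_q$, the four terms of the surrounding cells exceed all others.
\end{itemize}
By the second property, $\Omega$ is contained in the closed cone
\[
\mathcal C=\{\theta\mid w_t(\p)\ge w_s(\p)\text{ for all $t$, all $\p\in M_t$ and all $s$ opposite to }t\}.
\]
Conversely, every element of $\mathcal C$ satisfies \ref{I1}--\ref{I5}. By the third property and \eqref{eq:middle}, every $\theta(\omega^1,\omega^2)\in\Omega$ satisfies
\begin{equation}\label{eq:test}
w_{t_c(q)}(\x_q)-\max_{s\in T_-}w_s(\x_q)=\eps(\omega^c_q-2).
\end{equation}

\emph{The frame.} For $0<\delta<1$ let
\[
F_t=\{\ba_t\}\cup\{(1-\delta)\p+\delta\ba_t\mid\p\in M_t\},
\]
and let $U_\delta$ be the cone defined by these sets. It contains $\Omega$, because the inequalities hold weakly at $\p$ and strictly at $\ba_t$. So \ref{F4} follows from \eqref{eq:complete} and \eqref{eq:test}. Two cells of the same sign share at most a corner. Hence, in every forbidden pair $(t,\p)$, the point $\p$ is close to an anchor or a point of $\mathcal P$ outside the closed cell $t$. This gives \ref{F2} for small $\eps$ and $\delta$.

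We claim that \ref{F1} and \ref{F3}, the latter with the same $\delta$, hold for all small $\delta$. Otherwise there are counterexamples $\theta_\delta\in U_\delta$ along a sequence $\delta\to0$. Winning regions are unchanged by positive scaling and by adding one affine function to all terms. So we may assume that the terms of $\theta_\delta$ sum to zero, that $\|\theta_\delta\|=1$, and that $\theta_\delta$ converges to some $\theta$. Then $\theta\in\mathcal C$ and its terms are not all equal. By Lemma~\ref{lem:glue}, $\theta$ agrees with some $\theta(\omega^1,\omega^2)\in\Omega$ up to the same two operations.

The compact sets $\overline{B_t}$ lie in $W_t(\theta)$, and hence eventually in $W_t(\theta_\delta)$. If $\omega_q^c<2$, then by \eqref{eq:test} a fixed neighborhood of $\x_q$ is eventually disjoint from $W_{t_c(q)}(\theta_\delta)$. So the set in \ref{F3} is eventually contained in $\{q\mid\omega^c_q\ge2\}$, which is a face of $\Delta_c$ by \eqref{eq:sound}. Thus $\theta_\delta$ is eventually not a counterexample, a contradiction.
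\end{proof}

\section{The Universality Theorem}\label{sec:main}

We now combine the reduction of Section~\ref{sec:frames} with the frames of Sections~\ref{sec:fixed} and~\ref{sec:plane}.

\begin{theorem}[Universality]\label{th:main}
Let $K_0\subseteq\dots\subseteq K_r$ be a chain of finite simplicial complexes.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $(n,m)\ne(1,1)$ and every $d\ge2\dim K_r+4$, the chain is realized in $\Theta(d,n,m)$ by a data set in general position.
\item There is $n$ such that, for every $d\ge2$, the chain is realized in $\Theta(d,n,n)$ by a data set in general position.
\end{enumerate}
In particular, for all $k\le r$ the sublevel set $X^{\le k}$ is homotopy equivalent to $|\Gamma|$ disjoint copies of $|K_k|$, and $X^{\le k}/\Gamma$ is homotopy equivalent to $|K_k|$.
\end{theorem}

\begin{proof}
In (i) we may assume $n\ge2$, by exchanging numerator and denominator and reversing all labels. By Lemma~\ref{lem:nested} and Theorem~\ref{th:fixed}, the code of the chain has a frame in $\Theta(2\dim K_r+4,n,m)$. For (ii), it has a frame in some $\Theta(2,n,n)$ by Theorem~\ref{th:plane}. In both cases Lemma~\ref{lem:lift} gives frames in all higher dimensions, and Theorem~\ref{th:code} gives the data set.
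\end{proof}

Through Lemma~\ref{lem:walls}, the statements of \cite[Theorems 6.11 and 6.17]{BLM24} already follow from chains of finite sets. Such chains also give arbitrarily many local minima behind arbitrarily high barriers.

\begin{corollary}
Let $(n,m)\ne(1,1)$, $d\ge4$ and $b,r\ge1$. There is a data set in general position in $\R^d$ which can be classified perfectly and has the following property. The maximal cones with at most one mistake form $(b+1)\,n!\,m!$ strongly connected components. From $b\,n!\,m!$ of them, every path through walls to a perfect classifier visits a cone with more than $r$ mistakes. The same holds for $d=2$ and a suitable $n=m$.
\end{corollary}

\begin{proof}
Let $K_0$ be a point and let $K_1=\dots=K_r$ consist of $b+1$ points. Apply Theorem~\ref{th:main} and Lemma~\ref{lem:walls}.
\end{proof}

\begin{corollary}
Let $(n,m)\neq(1,1)$. Every finitely presented group is the fundamental group of each component of the set of perfect classifiers of some data set in general position in $\R^8$. The same holds in $\R^2$ for a suitable $n=m$.
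\end{corollary}

\begin{proof}
Every such group is the fundamental group of a finite connected complex of dimension at most $2$.
\end{proof}

\begin{remark}[Sharpness]
By Proposition~\ref{prop:tame}, part (i) of Theorem~\ref{th:main} fails for $(n,m)=(1,1)$ and part (ii) fails for $d=1$. By Proposition~\ref{prop:lower}, the least $d$ for which $\Theta(d,2,1)$ realizes all chains of dimension $e\ge1$ lies between $2e+1$ and $2e+4$. We have not determined its exact value. Our data sets need all $n+m$ terms, so the theorem makes no statement about classifiers with spare terms.
\end{remark}

\end{document}
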